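\documentclass[final,1p,number,lefttitle,nopreprintline]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}
\begin{frontmatter}
\title{Fuglede's conjecture for square-free extensions of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $H$ be an arbitrary finite abelian group. We show that each direction of Fuglede's conjecture for the infinite family $H\times\Z_n$, with $n$ square-free and coprime to $|H|$, is equivalent to an explicit property of a single finite group. This follows from a description of all tiles of $H\times\Z_n$, and of all its spectral sets when the prime factors of $n$ exceed twice the powerful part of $|H|$. We deduce the conjecture for $\Z_{p^aq^b}\times\Z_n$ and $\Z_p^2\times\Z_q^2\times\Z_n$ when $n$ avoids an explicit finite set of primes, and for $\Z_p\times\Z_{p^a}\times\Z_n$ for every odd square-free $n$ coprime to $p$. The main tool is a splitting theorem. At a coordinate of odd prime order $r$, every spectral pair decomposes orthogonally into a part on which translation and modulation commute and a part on which they satisfy the Heisenberg relation. Hence the squared singular values of the blocks of an $m$-point character matrix lie in $\{0,m/r,m\}$. Unlike the elimination theorem of Tan and Zhang, which it contains, this also applies when $r$ divides $m$.
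\end{abstract}
\begin{keyword}
Fuglede's conjecture \sep spectral sets \sep finite abelian groups \sep
translational tilings \sep universal spectra
\MSC[2020]{Primary 05B45; Secondary 43A40, 20K01}
\end{keyword}
\end{frontmatter}

\section{Introduction}

In 1974 Fuglede~\cite{Fuglede} conjectured that a set
$\Omega\subset\mathbb R^d$ of positive finite measure tiles by translations
exactly when it is \emph{spectral}, that is, when $L^2(\Omega)$ has an
orthogonal basis of exponentials. The first counterexample is due to
Tao~\cite{Tao}. Both implications were later disproved in dimension
three~\cite{KM,FMM}, and recently in dimension two~\cite{ZhangPlane}.
All these examples come from finite abelian groups. By the work of Dutkay
and Lai~\cite{DL} and of Fu and Song~\cite{FS}, the problem for bounded
subsets of the line is equivalent to the problem for all finite cyclic
groups.

\subsection{The conjecture in finite groups}

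Let $G$ be a finite abelian group with dual $\widehat G$. Sets
$A\subseteq G$ and $\Lambda\subseteq\widehat G$ of the same cardinality
$m\ge1$ form a \emph{spectral pair} if the matrix
$F=(\lambda(a))_{a\in A,\lambda\in\Lambda}$ satisfies $FF^*=mI_m$.
We then call $A$ spectral and $\Lambda$ a \emph{spectrum} of $A$.
The set $A$ \emph{tiles} $G$ with \emph{complement} $B$, written
$A\oplus B=G$, if addition is a bijection from $A\times B$ to $G$.
Fuglede's conjecture holds in $G$ if its spectral sets and its tiles
coincide.

In cyclic groups, every tile is spectral. This follows from
Prajapati's recent proof~\cite{Prajapati} of the Coven--Meyerowitz
conjecture~\cite{CM}, together with a theorem of \L aba~\cite{Laba}.
The converse was proved for orders $p^aq^b$ by Song and Wang~\cite{SW}
and by Fan and Kiss~\cite{FK}, for orders $p^aqr$ by
Zhang~\cite{ZhangRing}, and for square-free orders by Tan and
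Zhang~\cite{TZ}. Among noncyclic groups, the conjecture is known for
$\Z_p^2$~\cite{IMP}, $\Z_p\times\Z_{p^a}$~\cite{ZhangP},
$\Z_p^2\times\Z_q$~\cite{KS} and $\Z_p^2\times\Z_q^2$~\cite{FKS}.
Here and below, $p,q,r$ are distinct primes.

\subsection{Square-free extensions}

We study the groups
\[
 H\times\Z_n,\qquad n\text{ square-free},\quad \gcd(n,|H|)=1,
\]
where $H$ is any finite abelian group. The theorem of~\cite{TZ} is the
case of trivial $H$. Its proof removes the odd primes that do not divide
$|A|$. This is enough because the remaining group is at most twice as
large as $A$. For general $H$ that count gives no information, and one
must also understand the primes that do divide $|A|$.

Such primes were treated by Fallon, Kiss, Mayeli and Somlai~\cite{FKMS}
for $\Z_{p^2q^2r}$, and by Somlai~\cite{Somlai} for square-free orders.
In both papers the new prime has to exceed the order of the entire rest of
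the group, so that iteration requires rapidly growing primes. We obtain a
threshold that depends only on the repeated primes, and that does not
increase as further primes are adjoined.

Two properties of $H$ govern the answer:
\begin{enumerate}[leftmargin=3.2em]
\item[\textup{(CT)}] every family of subsets of $H$ with a common spectrum
has a common tiling complement;
\item[\textup{(CS)}] every family of subsets of $H$ with a common tiling
complement has a common spectrum.
\end{enumerate}
They are finite forms of the universal tiling conjecture of Dutkay and
Jorgensen~\cite{DJ} and the universal spectrum conjecture of Lagarias and
Wang~\cite{LW}. It is well known that their failure produces
counterexamples in larger groups, by placing the members of a family in
different cosets~\cite{KMTiles,FMM,ZhangPlane}. Our main result says that,
apart from finitely many small primes, a square-free extension can produce
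a counterexample in no other way.

\subsection{Main results}

Let $\varnothing\ne A\subseteq H\times\Z_n$ and put $g=\gcd(|A|,n)$.
We call $A$ \emph{layered} if the map $(h,y)\mapsto(h,y\bmod g)$ is
injective on $A$. Its \emph{layers} are the sets
\[
 A_x=\{h\in H:(h,y)\in A\text{ for some }y\equiv x\ (\mathrm{mod}\ g)\},
 \qquad x\in\Z_g.
\]
Write $w(H)$ for the powerful part of $|H|$, that is, the product of the
orders of those Sylow subgroups whose order is not prime.

\begin{theorem}\label{thm:main}
Let $H$ be a finite abelian group, let $n$ be square-free and coprime to
$|H|$, and let $\varnothing\ne A\subseteq H\times\Z_n$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.3em]
\item The set $A$ tiles if and only if it is layered and its layers have a
common tiling complement in $H$.
\item Suppose that every prime factor of $n$ exceeds $2w(H)$. Then $A$ is
spectral if and only if it is layered and its layers have a common spectrum
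in $\widehat H$.
\end{enumerate}
\end{theorem}

The new assertion is the necessity in \textup{(2)}. Part \textup{(1)} is a
standard consequence of the dilation lemma for tilings. Taking $H$ to be
trivial or $\Z_2$ recovers the main theorem of~\cite{TZ}. For general $H$,
the whole family of square-free extensions is controlled by one finite
group.

\begin{corollary}\label{cor:test}
Let $H$ be a finite abelian group, and let $c$ be the product of the primes
that are at most $2|H|$ and do not divide $|H|$. Let $n$ range over all
square-free integers coprime to $|H|$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.3em]
\item Tiles are spectral in every $H\times\Z_n$ if and only if $H$
satisfies \textup{(CS)}.
\item Spectral sets tile in every $H\times\Z_n$ if and only if
$H\times\Z_c$ satisfies \textup{(CT)}.
\end{enumerate}
\end{corollary}

We also obtain three families of groups for which the conjecture holds.
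In each of them $n$ may have any number of prime factors, and these are not
subject to any inequalities among themselves.

\begin{theorem}\label{thm:families}
Let $n$ be square-free and coprime to $|H|$. Fuglede's conjecture holds in
$H\times\Z_n$ in each of the following cases, where $a,b\ge1$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item $H=\Z_{p^aq^b}$, and every prime factor of $n$ exceeds $2|H|$;
\item $H=\Z_p^2\times\Z_q^2$, and every prime factor of $n$ exceeds $2|H|$;
\item $H=\Z_p\times\Z_{p^a}$, and $n$ is odd.
\end{enumerate}
\end{theorem}

Parts \textup{(a)} and \textup{(b)} use the results of~\cite{FK}
and~\cite{FKS} on $H$ itself. The proof of \textup{(c)} is self-contained.

These results do not settle the conjecture for all cyclic groups. We have
not been able to admit the small primes in \textup{(a)} and \textup{(b)}.
In \textup{(c)} with $n$ even, our argument covers everything except
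spectral sets of odd cardinality. Some hypothesis on the primes is
necessary in Theorem~\ref{thm:main}\textup{(2)}; see
Remark~\ref{rem:needed}.

\subsection{Proof strategy}

Consider an $m$-point spectral pair in $K\times\Z_r$, where $r$ is an odd
prime not dividing $|K|$. Translation in the last coordinate induces a
unitary operator $T$ on $\C^A$. By Galois conjugation, each power $T^s$ is
the sum of an operator preserving the layers of $A$ and an operator
shifting them by $s$ (Lemma~\ref{lem:degrees}). Comparing $T$ with $T^2$
shows that these two behaviours occur on complementary invariant subspaces
(Lemma~\ref{lem:operator}).

This gives Theorem~\ref{thm:split}. If the shifting part is nonzero, then
$m/r$ is an algebraic integer. If the preserving part is nonzero, then a
submatrix of the character table of $K$ has norm $\sqrt m$, and so
$m\le|K|$. The first fact removes the primes not dividing $m$. After this
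the set has density at least $1/(2w(H))$, and the second fact splits off
every large prime dividing $m$. Splitting does not change the density,
which is why the threshold does not grow. The iteration is carried out in
Section~\ref{sec:main}, and Theorem~\ref{thm:families} is proved in
Section~\ref{sec:families}.

\section{Prime-coordinate splitting}\label{sec:split}

Put $\zeta_d=e^{2\pi i/d}$. For a set or multiset $\Lambda$ of characters
and a set $A$ of group elements, write
\[
 \widehat\Lambda(x)=\sum_{\lambda\in\Lambda}\lambda(x),\qquad
 \widehat A(\lambda)=\sum_{a\in A}\lambda(a).
\]
Throughout this section $K$ is a finite abelian group, $r$ is an odd prime
not dividing $|K|$, and $(A,\Lambda)$ is an $m$-point spectral pair in
$K\times\Z_r$. The character $(\chi,j)\in\widehat K\times\Z_r$ takes the
value $\chi(x)\zeta_r^{ij}$ at $(x,i)$. For $i,j\in\Z_r$ let
\[
 A_i=\{x:(x,i)\in A\},\qquad
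 \Lambda_j=\{\chi:(\chi,j)\in\Lambda\},\qquad
 W_{ij}=\bigl(\chi(x)\bigr)_{x\in A_i,\,\chi\in\Lambda_j}.
\]

Let $E_i$ be the coordinate projection of $\C^A$ onto $\C^{A_i}$, and let
$Q_j$ be the orthogonal projection onto the span of the characters
$(\chi,j)$ with $\chi\in\Lambda_j$. Since $\Lambda$ is an orthogonal basis
of $\C^A$, the $Q_j$ are mutually orthogonal and sum to $I$. Their entries
are
\begin{equation}\label{eq:Q}
 (Q_j)_{(x,i),(x',i')}
 =\frac{\zeta_r^{(i-i')j}}{m}\sum_{\chi\in\Lambda_j}\chi(x-x').
\end{equation}
Up to normalization and phases, these are the Gram matrices used
in~\cite{TZ}. We combine them into the unitary operator
\[
 T=\sum_{j\in\Z_r}\zeta_r^{\,j}Q_j.
\]
For $s,j\in\Z_r$ and $a,a'\in A$ we then have
\begin{equation}\label{eq:T}
 (T^s)_{a,a'}=\frac1m\widehat\Lambda\bigl(a-a'+(0,s)\bigr),
 \qquad
 Q_j=\frac1r\sum_{s\in\Z_r}\zeta_r^{-js}T^s.
\end{equation}

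Say that a matrix indexed by $A\times A$ has \emph{degree} $d\in\Z_r$ if
its entry at $((x,i),(x',i'))$ vanishes whenever $i'-i\ne d$. Every matrix
is uniquely a sum of components of the $r$ possible degrees. Degrees add
under multiplication and change sign under taking adjoints.

\begin{lemma}[Two degrees]\label{lem:degrees}
For every $s\in\Z_r$, the components of $T^s$ of degree different from $0$
and $s$ vanish.
\end{lemma}
\begin{proof}
Let $a=(x,i)$ and $a'=(x',i')$ lie in $A$, with $d=i'-i\notin\{0,s\}$.
Row orthogonality gives $\widehat\Lambda(x-x',-d)=0$. Both $-d$ and $s-d$
are nonzero in $\Z_r$, and $r\nmid|K|$. Hence some automorphism of
$\Q(\zeta_{r|K|})$ fixes $\zeta_{|K|}$ and sends $\zeta_r^{-d}$ to
$\zeta_r^{s-d}$. Applying it gives $\widehat\Lambda(x-x',s-d)=0$.
By~\eqref{eq:T}, this means that $(T^s)_{a,a'}=0$.
\end{proof}

In particular $T=D+S$, where $D$ has degree $0$ and $S$ has degree $1$.
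The next lemma separates the two summands.

\begin{lemma}[Orthogonal decomposition]\label{lem:operator}
The operator $\Pi=S^*S$ is an orthogonal projection that commutes with $T$
and with every $E_i$. Moreover,
\[
 S=T\Pi,\qquad D=T(I-\Pi).
\]
\end{lemma}
\begin{proof}
Since $r\ge3$, the degrees $-1,0,1$ are distinct. Comparing components in
$T^*T=I$ and $TT^*=I$ gives
\begin{equation}\label{eq:relations}
 D^*S=0,\qquad SD^*=0,\qquad D^*D+S^*S=I.
\end{equation}
Thus $\Pi(I-\Pi)=S^*SD^*D=0$, so the self-adjoint operator $\Pi$ is an
orthogonal projection. It has degree $0$ and therefore commutes with every
$E_i$. Using~\eqref{eq:relations} and $DS^*=(SD^*)^*=0$, we obtain
\[
 T\Pi=DS^*S+S(I-D^*D)=S.
\]
Consequently $D=T(I-\Pi)$.

The component of degree $1$ in $T^2$ is $DS+SD$, and it vanishes by
Lemma~\ref{lem:degrees}. Multiplying on the left by $D^*$ and using
$D^*S=0$ gives $D^*DS=0$. In other words,
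\[
 (I-\Pi)T\Pi=0.
\]
So $T$ preserves the range of $\Pi$. A unitary operator on a
finite-dimensional space also preserves the orthogonal complement of an
invariant subspace. Hence $T$ commutes with $\Pi$.
\end{proof}

\begin{theorem}[Prime-coordinate splitting]\label{thm:split}
There is an integer $k$ with $0\le k\le m/r$ such that, for all
$i,j\in\Z_r$, the matrix $W_{ij}W_{ij}^*$ has the eigenvalue $m/r$ with
multiplicity exactly $k$, and all its other eigenvalues are $0$ or $m$.
Furthermore:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item If $r\nmid m$, then $k=0$. Whenever $k=0$, the projections of $A$ to
$K$ and of $\Lambda$ to $\widehat K$ are injective, and their images form a
spectral pair.
\item If $m>|K|$, then $k=m/r$. Whenever $k=m/r$, each $(A_i,\Lambda_j)$ is
an $(m/r)$-point spectral pair in $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ and $V'$ be the range and the kernel of $\Pi$. By
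Lemma~\ref{lem:operator} and~\eqref{eq:T}, both are invariant under $T$,
the $E_i$ and the $Q_j$.

On $V$ we have $T=S$, so $T$ maps $E_{i+1}V$ injectively into $E_iV$ for
every $i\in\Z_r$. These spaces therefore have a common dimension $k$, and
$\dim V=rk$. For $s\ne0$ the operator $E_iT^sE_i$ vanishes on $V$.
By~\eqref{eq:T},
\[
 E_iQ_jE_i=\frac1rE_i\qquad\text{on }V.
\]
On $V'$ we have $T=D$. There $Q_j$ commutes with $E_i$, so $E_iQ_jE_i$ is
a projection. By~\eqref{eq:Q}, the restriction of $mE_iQ_jE_i$ to
$\C^{A_i}=E_iV\oplus E_iV'$ has matrix $W_{ij}W_{ij}^*$. This proves the
assertion about eigenvalues.

(i) If $k>0$, then $m/r$ is an eigenvalue of a matrix whose entries are
algebraic integers. It is then a rational algebraic integer, so $r\mid m$.

Suppose that $k=0$. Then $V'=\C^A$, and every $Q_j$ has degree $0$. Let
$W$ be the $m\times m$ matrix with entry $\chi(x)$ in row $(x,i)\in A$ and
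column $(\chi,j)\in\Lambda$. The inner product of its rows $(x,i)$ and
$(x',i')$ is
\[
 \sum_{j\in\Z_r}\sum_{\chi\in\Lambda_j}\chi(x-x').
\]
For $i\ne i'$, every inner sum vanishes by~\eqref{eq:Q}. For $i=i'$, the
double sum is the corresponding inner product for the original spectral
pair. Thus $WW^*=mI_m$. In particular, $W$ has no repeated rows or columns.
So both projections are injective, and $W$ is the character matrix of their
images.

(ii) Suppose that $rk<m$, so that $V'\ne0$. On $V'$ the families $(E_i)$
and $(Q_j)$ commute, and each sums to the identity. Hence there are $i,j$
and a nonzero $v\in V'$ with $E_iv=Q_jv=v$. Then $m$ is an eigenvalue of
$W_{ij}W_{ij}^*$. But $W_{ij}$ is a submatrix of the character table of
$K$, whose operator norm is $|K|^{1/2}$. Therefore $m\le|K|$.

If $rk=m$, then $V=\C^A$. Hence $|A_i|=k$ and $W_{ij}W_{ij}^*=kI_k$.
The diagonal entries of this identity give $|\Lambda_j|=k$.
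\end{proof}

\begin{remark}
The conclusion of \textup{(i)} for $r\nmid m$ is the elimination theorem
of Tan and Zhang~\cite{TZ}, who proved it by an $r$-adic descent. The
decomposition $\C^A=V\oplus V'$ may be viewed as a spectral counterpart of
the row and column stripes in Prajapati's argument for
tilings~\cite{Prajapati}.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

We begin by iterating Theorem~\ref{thm:split}\textup{(ii)}.

\begin{proposition}[Splitting dense spectral pairs]\label{prop:dense}
Let $L$ be a finite abelian group, and let $g$ be odd, square-free and
coprime to $|L|$. Let $(A,\Lambda)$ be a spectral pair in $L\times\Z_g$
such that
\begin{equation}\label{eq:dense}
 \frac{|A|}{|L|g}>\frac1r\qquad\text{for every prime }r\mid g.
\end{equation}
Then, for all $x,y\in\Z_g$, the sets $\{h:(h,x)\in A\}$ and
$\{\chi:(\chi,y)\in\Lambda\}$ form a spectral pair in $L$.
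\end{proposition}
\begin{proof}
We use induction on $g$; there is nothing to prove for $g=1$. Choose a
prime $r\mid g$ and put $K=L\times\Z_{g/r}$. Condition~\eqref{eq:dense}
says that $|A|>|K|$. By Theorem~\ref{thm:split}\textup{(ii)}, every
$(A_i,\Lambda_j)$ is a spectral pair in $K$, and
\[
 \frac{|A_i|}{|K|}=\frac{|A|/r}{|L|g/r}=\frac{|A|}{|L|g}.
\]
The induction hypothesis thus applies to each of these $r^2$ pairs.
\end{proof}

For tilings we use the classical dilation lemma;
see~\cite{Tijdeman} and~\cite[Lemma~3.1]{CM}. We include the usual proof,
which works in any finite abelian group.

\begin{lemma}[Dilation]\label{lem:dilation}
Suppose that $C\oplus B=G$, and let $k$ be a positive integer coprime to
$|C|$. Then multiplication by $k$ is injective on $C$, and
$kC\oplus B=G$.
\end{lemma}
\begin{proof}
It suffices to treat prime $k$. Identify each subset of $G$ with the sum
of its elements in $\Z[G]$, and put $C^{(k)}=\sum_{c\in C}[kc]$. Then
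\[
 C^{(k)}B\equiv C^kB=|C|^{k-1}G\equiv G\pmod k.
\]
The $|G|$ coefficients of $C^{(k)}B$ are therefore positive integers.
Their sum is $|G|$, so each equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=|A|$ and $g=\gcd(m,n)$, and identify $G=H\times\Z_n$ with
$H\times\Z_g\times\Z_{n/g}$.

(1) Suppose that $A\oplus B=G$. Each prime factor of $n$ divides exactly
one of $|A|$ and $|B|$. Choose positive integers $k,l$ with
\[
 k\equiv1\ (\mathrm{mod}\ |H|g),\quad k\equiv0\ (\mathrm{mod}\ n/g),\qquad
 l\equiv1\ (\mathrm{mod}\ |H|n/g),\quad l\equiv0\ (\mathrm{mod}\ g).
\]
Then $k$ is coprime to $|A|$, and $l$ is coprime to $|B|$. Multiplication
by $k$ is the projection onto $H\times\Z_g\times\{0\}$, and multiplication
by $l$ is the projection onto $H\times\{0\}\times\Z_{n/g}$. By
Lemma~\ref{lem:dilation}, the set $A$ is layered and $kA\oplus lB=G$.
Restricting this tiling to $H\times\{x\}\times\{0\}$ gives
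\[
 A_x\oplus\{h:(h,0,0)\in lB\}=H\qquad(x\in\Z_g).
\]
Conversely, if $A$ is layered and $A_x\oplus C=H$ for all $x$, then
$C\times\{0\}\times\Z_{n/g}$ is a complement of $A$.

(2) Suppose that $A$ is layered and that $\Gamma$ is a spectrum of every
layer. For $\gamma,\gamma'\in\Gamma$ and $u,u'\in\Z_g$, the characters
$(\gamma,u,0)$ and $(\gamma',u',0)$ have inner product
\[
 \sum_{x\in\Z_g}\zeta_g^{(u-u')x}\,\widehat{A_x}(\gamma\overline{\gamma'})
 =g|\Gamma|\,\delta_{\gamma,\gamma'}\delta_{u,u'}
\]
on $A$. Since $m=g|\Gamma|$, these characters form a spectrum. This
implication needs no hypothesis on the size of the primes.

Now let $A$ be spectral. Write $H=H_0\times\Z_c$, where $|H_0|=w(H)$ and
$c$ is square-free and coprime to $w(H)$. Put
\[
 c'=\gcd(c,2m),\qquad L=H_0\times\Z_{c'}.
\]
Since the prime factors of $n$ exceed $2w(H)\ge2$, the integer $n$ is odd.
The prime factors of $c/c'$ and of $n/g$ are thus odd and do not divide
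$m$. We remove them one at a time by
Theorem~\ref{thm:split}\textup{(i)}. It follows that the quotient map
$G\to L\times\Z_g$ is injective on $A$, and that the image $A'$ has a
spectrum $\Lambda'$. In particular, $A$ is layered.

The coprime integers $\gcd(c,m)$ and $g$ both divide $m$, and
$c'\le2\gcd(c,m)$. Hence
\[
 |L|g=w(H)\,c'g\le2w(H)\,m.
\]
So~\eqref{eq:dense} holds for $A'$. By Proposition~\ref{prop:dense}, the
set $\Gamma=\{\chi:(\chi,0)\in\Lambda'\}$ is a spectrum of
$A'_x=\{h:(h,x)\in A'\}$ for every $x\in\Z_g$. The quotient map $H\to L$
sends $A_x$ bijectively onto $A'_x$. The pullback of $\Gamma$ to
$\widehat H$ is therefore a common spectrum of the layers of $A$.
\end{proof}

\begin{remark}\label{rem:needed}
The hypothesis in \textup{(2)} cannot simply be omitted. A real Hadamard
matrix of order $12$ makes the standard basis of $\Z_2^{12}$ a spectral
set~\cite{Tao}. Its copy in $\Z_2^{12}\times\{0\}$ is spectral in
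$\Z_2^{12}\times\Z_3$, but two of its three layers are empty.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
If $H$ satisfies \textup{(CS)}, then tiles of $H\times\Z_n$ are spectral,
by Theorem~\ref{thm:main}\textup{(1)} and the unconditional implication in
Theorem~\ref{thm:main}\textup{(2)}.

Suppose that $H'=H\times\Z_c$ satisfies \textup{(CT)}, and put
$n'=n/\gcd(n,c)$. The prime factors of $n'$ exceed $2|H|\ge2w(H')$. By
Theorem~\ref{thm:main}, spectral sets tile in $H'\times\Z_{n'}$. This
group contains $G=H\times\Z_n$. A spectral subset of $G$ remains spectral
in the larger group, because characters extend. Any complement of it there
meets $G$ in a complement in $G$. Hence spectral sets tile in $G$.

For the converses, let $L$ be $H$ or $H'$, and choose a prime
$r>2^{|L|}\ge2w(L)$. Given a nonempty family of subsets of $L$ with a
common complement or a common spectrum, list its members as
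$(A_x)_{x\in\Z_r}$, allowing repetitions. The set
$A=\bigcup_xA_x\times\{x\}$ has cardinality divisible by $r$, so it is
layered and its layers are the $A_x$. By Theorem~\ref{thm:main}, it tiles
exactly when the family has a common complement, and it is spectral
exactly when the family has a common spectrum. Since $L\times\Z_r$ is one
of the groups $H\times\Z_n$, both converses follow.
\end{proof}

\section{Three families of groups}\label{sec:families}

Let $\Gamma$ be a nonempty multiset in $\widehat H$. We call
$C\subseteq H$ \emph{free for} $\Gamma$ if $\widehat\Gamma$ has no zero on
$C-C$. The same definition applies with $H$ and $\widehat H$ interchanged.
We use two familiar observations.

\begin{lemma}\label{lem:free}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item If $C$ is free for $\Gamma$ and $\widehat\Gamma$ vanishes on
$(A-A)\setminus\{0\}$, then the sum $A+C$ is direct.
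\item If $A\oplus B=H$, and $\Delta\subseteq\widehat H$ is free for $B$
with $|\Delta|\ge|H|/|B|$, then $\Delta$ is a spectrum of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \textup{(i)}, the sets $A-A$ and $C-C$ meet only in $0$. In
\textup{(ii)}, the product $\widehat A\,\widehat B$ vanishes at every
nontrivial character. Thus the elements of $\Delta$ are orthogonal on $A$,
and there are at least $|A|$ of them.
\end{proof}

\subsection{Groups with two repeated primes}

\begin{proof}[Proof of Theorem~\ref{thm:families}\textup{(a)}]
The group $H\times\Z_n$ is cyclic, so its tiles are
spectral~\cite{Prajapati,Laba}. By Theorem~\ref{thm:main}, it remains to
verify \textup{(CT)} for $H=\Z_{p^aq^b}$.

A \emph{pd-tiling complement} of $A\subseteq H$ is a function $h$ with
$h\ge0$, $\widehat h\ge0$, $h(0)=1$ and $\mathbf 1_A*h=1$. Fan and Kiss
prove that every subset of $\Z_{p^aq^b}$ with a pd-tiling complement
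tiles, and that tiles with a common pd-tiling complement have a common
tiling complement~\cite[Theorem~1.2 and Lemma~3.1]{FK}. By Parseval's
identity, $h=|\widehat\Gamma|^2/|\Gamma|^2$ is a pd-tiling complement of
every set with spectrum $\Gamma$. This gives \textup{(CT)}.
\end{proof}

\begin{lemma}\label{lem:pq}
Let $H=\Z_p^2\times\Z_q^2$, and let $\Gamma\subseteq\widehat H$ have
cardinality dividing $|H|$. Then some subgroup of index $|\Gamma|$ in $H$
is free for $\Gamma$.
\end{lemma}
\begin{proof}
We first choose a subgroup $C_p\subseteq\Z_p^2$ on which $\widehat\Gamma$
has no zero. If $p\nmid|\Gamma|$, take $C_p=\Z_p^2$; this is possible
because the length of a vanishing sum of $p$th roots of unity is divisible
by $p$. If $p^2$ divides $|\Gamma|$, take $C_p=\{0\}$. In the remaining
case the restrictions of the elements of $\Gamma$ to $\Z_p^2$ are not
equidistributed. So $\widehat\Gamma(x)\ne0$ for some nonzero
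$x\in\Z_p^2$, and by Galois conjugation we may take
$C_p=\langle x\rangle$. Choose $C_q$ in the same way. Then $C_p\times C_q$
has index $|\Gamma|$.

Suppose that $\widehat\Gamma(x+y)=0$ with $x\in C_p$ and $y\in C_q$. Both
$x$ and $y$ are nonzero, so $|\Gamma|$ divides $pq$. Let $N_{ij}$ count the
$\gamma\in\Gamma$ with $\gamma(x)=\zeta_p^i$ and $\gamma(y)=\zeta_q^j$.
A vanishing sum of $pq$th roots of unity is a sum of rotated regular
$p$-gons and $q$-gons~\cite{LamLeung}. Hence $N_{ij}=u_i+v_j$ with
nonnegative integers $u_i,v_j$, and
\[
 |\Gamma|=q\sum_iu_i+p\sum_jv_j.
\]
No divisor of $pq$ has this form with both sums positive. So $N_{ij}$
depends on only one of its indices. This gives $\widehat\Gamma(x)=0$ or
$\widehat\Gamma(y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}\textup{(b)}]
Let $\Gamma$ be a common spectrum of a nonempty family of subsets of $H$.
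Then $\Gamma$ is itself spectral in $\widehat H\cong H$. Spectral subsets
of $\Z_p^2\times\Z_q^2$ tile~\cite{FKS}, so $|\Gamma|$ divides $|H|$. By
Lemma~\ref{lem:free}\textup{(i)}, the subgroup given by
Lemma~\ref{lem:pq} is a complement of every member of the family. This
proves \textup{(CT)}.

If instead $B$ is a common complement, apply Lemma~\ref{lem:pq} to $B$,
with $H$ and $\widehat H$ interchanged. By
Lemma~\ref{lem:free}\textup{(ii)}, the resulting subgroup is a common
spectrum. This proves \textup{(CS)}, and Theorem~\ref{thm:main} completes
the proof.
\end{proof}

\subsection{The groups $\Z_p\times\Z_{p^a}$}

For these groups, large free sets exist for arbitrary multisets. This
makes a lower bound on the primes of $n$ unnecessary. Let $v$ be an
extension of the $p$-adic valuation to $\overline\Q$, with $v(p)=1$, and
let $\Phi_d$ denote the $d$th cyclotomic polynomial.

\begin{proposition}[Large free sets]\label{prop:local}
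Let $H=\Z_p\times\Z_{p^a}$, let $\Gamma$ be a nonempty multiset in
$\widehat H$, and put $\alpha=v(|\Gamma|)$. There is a set $C\subseteq H$
that is free for $\Gamma$ and satisfies $|C|\ge|H|/p^\alpha$.
\end{proposition}
\begin{proof}
Choose $f\in\Z[X,Y]$ of degree less than $p$ in $X$ such that
\[
 \widehat\Gamma(c,t)=f(\zeta_p^{\,c},\zeta_{p^a}^{\,t}).
\]
Write $[a]=\{1,\ldots,a\}$, and for $I\subseteq[a]$ put
\[
 D(I)=\Bigl\{\sum_{l\in I}t_lp^{a-l}:0\le t_l<p\Bigr\}\subseteq\Z_{p^a}.
\]
The difference of two distinct elements of $D(I)$ has order $p^l$, where
$l\in I$ is the largest index at which their digits differ.

Let $J=\{l\in[a]:f(1,\zeta_{p^l})=0\}$. Then
\[
 f(1,Y)=u(Y)\prod_{l\in J}\Phi_{p^l}(Y),\qquad u\in\Z[Y].
\]
Evaluating at $Y=1$ gives $|J|\le\alpha$. If $|J|<\alpha$, then
$C=\{0\}\times D([a]\setminus J)$ is free and has at least
$p^{a+1-\alpha}$ elements. We may therefore assume that $|J|=\alpha$, so
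that $p\nmid u(1)$.

Let $J_0$ consist of those $l\in J$ for which
$f(\zeta_p^c,\zeta_{p^l})=0$ for every $c\in\Z_p$. For $l\in J_0$, the
polynomial $f(X,\zeta_{p^l})$ has $p$ roots and degree less than $p$, so
it is zero. Hence $\Phi_{p^l}(Y)$ divides $f$, and we can write
\[
 f=f_1\prod_{l\in J_0}\Phi_{p^l}(Y),\qquad
 f_1(1,Y)=u(Y)\prod_{l\in J\setminus J_0}\Phi_{p^l}(Y),
\]
with $f_1\in\Z[X,Y]$. Let $k$ be the largest element of $J\setminus J_0$,
or $k=0$ if this set is empty. We claim that
\begin{equation}\label{eq:high}
 \widehat\Gamma(c,t)\ne0\quad\text{for all }c\in\Z_p,
 \text{ if }t\text{ has order }p^l\text{ with }l>k\text{ and }l\notin J.
\end{equation}
Indeed, let $\eta=\zeta_{p^a}^t$. Then $v(u(\eta))=0$, and
$v(\Phi_{p^j}(\eta))=\varphi(p^j)/\varphi(p^l)$ for $j<l$. Therefore
\[
 v\bigl(f_1(1,\eta)\bigr)\le\frac{p^k-1}{p^{l-1}(p-1)}<\frac1{p-1}.
\]
On the other hand, $f_1(\zeta_p^c,\eta)-f_1(1,\eta)$ is divisible by
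$\zeta_p-1$, which has valuation $1/(p-1)$. So
$f_1(\zeta_p^c,\eta)\ne0$. The other factors of $f$ do not vanish at
$\eta$, because $l\notin J_0$. This proves~\eqref{eq:high}.

Suppose that $k=0$. Then $f_1(\zeta_p^c,1)\equiv u(1)$ modulo $\zeta_p-1$,
so $\widehat\Gamma(c,0)\ne0$ for all $c$. Together with~\eqref{eq:high},
this shows that $C=\Z_p\times D([a]\setminus J)$ is free. It has
$p^{a+1-\alpha}$ elements.

Suppose finally that $k\ge1$. Since $k\notin J_0$, there is $c_0\in\Z_p$
with $\widehat\Gamma(c_0,p^{a-k})\ne0$. Put
$I=([a]\setminus J)\cup\{k\}$ and
\[
 C=\Bigl\{\Bigl(c_0t_k,\ \sum_{l\in I}t_lp^{a-l}\Bigr):0\le t_l<p\Bigr\}.
\]
Again $|C|=p^{a+1-\alpha}$. Let $(c,t)$ be the difference of two distinct
elements of $C$, and let $l\in I$ be the largest index at which their
digits differ. There are three cases.
\begin{itemize}
\item If $l>k$, then $\widehat\Gamma(c,t)\ne0$ by~\eqref{eq:high}.
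\item If $l<k$, then $c=0$ and $l\notin J$, so
$\widehat\Gamma(c,t)\ne0$ by the definition of $J$.
\item If $l=k$, then $t=sp^{a-k}$, where $s$ is congruent modulo $p$ to
the difference of the two digits with index $k$. Thus $p\nmid s$ and
$(c,t)=s(c_0,p^{a-k})$. So $\widehat\Gamma(c,t)$ is a Galois conjugate of
the nonzero number $\widehat\Gamma(c_0,p^{a-k})$.
\end{itemize}
Hence $C$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}\textup{(c)}]
Let $B$ be a common complement of a nonempty family of subsets of $H$. Its
cardinality is a power of $p$. Proposition~\ref{prop:local}, with $H$ and
$\widehat H$ interchanged, gives a set of at least $|H|/|B|$ characters
that is free for $B$. By Lemma~\ref{lem:free}\textup{(ii)}, it is a common
spectrum. So $H$ satisfies \textup{(CS)}, and tiles of $H\times\Z_n$ are
spectral by Corollary~\ref{cor:test}, whatever the parity of $n$.

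Conversely, let $A\subseteq H\times\Z_n$ be spectral, with $m=|A|$ and
$g=\gcd(m,n)$. We need only that $n/g$ is odd, which holds if $n$ is odd
or $m$ is even. By Theorem~\ref{thm:split}\textup{(i)}, the set $A$ is
layered and its image in $H\times\Z_g$ has a spectrum. Let $\Gamma$ be the
multiset of restrictions to $H$ of the $m$ characters in this spectrum.
Then $\widehat\Gamma$ vanishes at every nonzero difference of two elements
of the same layer.

Put $\alpha=v(m)$, and let $C$ be given by
Proposition~\ref{prop:local}. By Lemma~\ref{lem:free}\textup{(i)}, every
sum $A_x+C$ is direct. Hence
\[
 m=\sum_{x\in\Z_g}|A_x|\le g\,\frac{|H|}{|C|}\le gp^\alpha.
\]
But $gp^\alpha$ divides $m$, so equality holds throughout. Thus
$A_x\oplus C=H$ for every $x$, and $A$ tiles by
Theorem~\ref{thm:main}\textup{(1)}.
\end{proof}

\end{document}
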